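\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\T}{\mathcal T}
\newcommand{\bT}{\mathbb T}
\newcommand{\bN}{\mathbb N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Poi}{\mathsf{Poi}}
\newcommand{\Freq}{\mathrm{Freq}}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}
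\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\MI}{MI}

\begin{document}

\title[Large deviations of the uniform spanning tree]{Large deviations for the local structure of the uniform spanning tree on graphs of high degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hladk\'y, Nachmias and Tran proved that if connected graphs converge to a nondegenerate graphon $W$, then their uniform spanning trees converge locally to a branching process $\kappa_W$. We strengthen this to a full large deviation principle. The rate function is a minimum of relative entropies, it is convex, and it vanishes only at $\kappa_W$. The same variational formula holds uniformly over all connected graphs, weighted or not, whose typical degree is large. We show that all regular graphs of diverging degree have the same rate function. We also show that the local limit determines the rate function for dense graphs, but not for sparse ones.

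As an application, we find the best exponential bounds on the probability that a uniform spanning tree of a high-degree graph has too few leaves or too many vertices of degree $2$.
\end{abstract}

\maketitle

\section{Introduction}

Seen from a typical vertex, a uniformly random tree on $n$ labelled vertices resembles a Poisson$(1)$ Galton--Watson tree conditioned to survive \cite{Gri,Kol}. Hladk\'y, Nachmias and Tran \cite{HNT} extended this law of large numbers to the uniform spanning tree (UST) of a dense graph. If connected graphs $G_n$ converge to a nondegenerate graphon $W$, then with probability tending to one the frequency of each ball in the UST of $G_n$ is close to its probability under a multi-type branching process $\kappa_W$. Other local statistics are unlikely, but they do occur: the UST of $K_n$ is a path with probability $e^{-n+o(n)}$. In this paper we compute the exponential rate of every local behaviour, for dense graphs and for all other graphs of high degree.

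Let $\bT$ be the space of locally finite rooted trees, up to isomorphism. The local statistics of a tree $\T$ on a finite set $V$ are recorded by
\[
U(\T)=\frac1{|V|}\sum_{v\in V}\delta_{(\T,v)}\in\cP(\bT).
\]
A {\bf pattern} is a finite rooted tree $T$ together with a radius $r\ge1$ that is at least its height. For $\rho\in\cP(\bT)$, let $\Freq(T;\rho)$ be the probability that the $r$-ball around the root is isomorphic to $T$.

A {\bf kernel} on a standard probability space $(\Omega,\mu)$ is a measurable function $p:\Omega^2\to[0,\infty)$ with $\int p(x,y)\dd\mu(y)=1$ for almost every $x$. We put $b(y)=\int p(x,y)\dd\mu(x)$. A nondegenerate graphon $W$ gives the kernel $p_W(x,y)=W(x,y)/\deg_W(x)$. The {\bf branching process of $p$} is the marked tree whose root has a mark of law $\mu$, and in which the children of a particle with mark $y$ form a Poisson process of intensity $p(x,y)\dd\mu(x)$. Now take a ray whose marks form a Markov chain with initial law $\mu$ and transition density $p$. Grow an independent tree by the same branching rule from each of its vertices, and forget the marks. We call the resulting law $\kappa_p$. For $p=p_W$ it is the law $\kappa_W$ of \cite{HNT}.

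The rate function compares other marked trees with this branching rule. The {\bf branches} of a rooted tree are the subtrees of descendants of the children of the root.

\begin{defn}\label{def:rate}
Let $\alpha$ be the law of a locally finite rooted tree $t$ with vertex marks in $\Omega$, and write $x(t)$ for the mark of the root.
\begin{enumerate}
\item We call $\alpha$ a {\bf fringe law} if $x(t)$ has law $\mu$ and, for every measurable set $A$ of marked trees, the expected number of branches of $t$ in $A$ is $\alpha(A)$.
\item For a fringe law $\alpha$, define $\loc\alpha\in\cP(\bT)$ by letting $\Freq(T;\loc\alpha)$ be the expected number of vertices $v$ in generation $r$ of $t$ with $B_t(v,r)\cong T$. By (1), these numbers form a consistent family of probability distributions.
\item Let $\Phi_p\alpha$ be the law of the tree whose root has a mark $y$ of law $\mu$, and whose branches, given $y$, form a Poisson process of intensity $p(x(t),y)\,\alpha(\mathrm dt)$.
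\end{enumerate}
Writing $H(\cdot\,\|\,\cdot)$ for relative entropy, we set
\[
J_p(\alpha)=H(\alpha\,\|\,\Phi_p\alpha),\qquad
I_p(\rho)=\inf\{J_p(\alpha):\alpha\text{ a fringe law},\ \loc\alpha=\rho\},
\]
and $I_W=I_{p_W}$.
\end{defn}

Throughout, $G_n$ has $n$ vertices, where $n$ runs through any sequence tending to infinity, and $\T_n$ is its UST.

\begin{thm}\label{thm:graphon}
Let $G_n$ be connected simple graphs converging in the cut-distance to a nondegenerate graphon $W$. Then $U(\T_n)$ satisfies the large deviation principle in $\cP(\bT)$ with speed $n$ and rate function $I_W$. This function is convex, has compact level sets, and vanishes only at $\kappa_W$.
\end{thm}

The hypotheses are exactly those of \cite{HNT}. The main theorem there says that the probability of $|\Freq(T;U(\T_n))-\Freq(T;\kappa_W)|\ge\eps$ tends to zero. Theorem~\ref{thm:graphon} gives
\[
\lim_{n\to\infty}\frac1n\log\PP\big(|\Freq(T;U(\T_n))-\Freq(T;\kappa_W)|\ge\eps\big)=-\inf I_W(\rho)<0,
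\]
where the infimum is over the laws $\rho$ with $|\Freq(T;\rho)-\Freq(T;\kappa_W)|\ge\eps$. By convexity, this holds for all but at most two values of $\eps>0$.

Neither density nor convergence is needed for the variational formula. A {\bf network} is a finite connected simple graph $G=(V,E)$ on $n\ge2$ vertices with positive conductances. Its UST is chosen with probability proportional to the product of the conductances. Let $P$ be the transition matrix of its random walk. Then $nP$ is a kernel on $V$ with the uniform measure, and we write $J_G$ for the corresponding functional. Put
\[
b(u)=\sum_vP(v,u),\qquad \theta(G)=\theta(P)=\frac1n\sum_{v,u}P(v,u)^2 .
\]
For an unweighted graph, $\theta(G)$ is the average of $1/\deg(v)$. It is small exactly when most degrees are large.

\begin{thm}\label{thm:general}
Let $T_1,\dots,T_m$ be patterns, let $f:[0,1]^m\to\mathbb R$ be continuous, and put $F(\rho)=f(\Freq(T_1;\rho),\dots,\Freq(T_m;\rho))$. For every $\eps>0$ there is $\theta_0>0$ such that the UST $\T$ of every $n$-vertex network $G$ with $\theta(G)\le\theta_0$ satisfies
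\[
\Big|\frac1n\log\EE\,e^{nF(U(\T))}-\sup_\alpha\big\{F(\loc\alpha)-J_G(\alpha)\big\}\Big|\le\eps ,
\]
where $\alpha$ ranges over the fringe laws with marks in $V$.
\end{thm}

For regular graphs the marks can be dropped. Let $I_1$ be the rate function of the kernel on a one-point space. Thus $I_1(\rho)$ is the least value of $H(\alpha\,\|\,\Poi(\alpha))$ over unmarked fringe laws with $\loc\alpha=\rho$, where $\Poi(\alpha)$ is the law of the tree whose branches form a Poisson process of intensity $\alpha$.

\begin{thm}\label{thm:regular}
Let $G_n$ be connected regular graphs whose degrees tend to infinity or, more generally, networks with $\theta(G_n)\to0$ and $\sum_u|b(u)-1|=o(n)$. Then $U(\T_n)$ satisfies the large deviation principle with speed $n$ and rate function $I_1$.
\end{thm}

So hypercubes, balanced complete bipartite graphs and barely connected chains of large cliques of equal size all have the large deviations of the complete graph. In the dense setting this is part of a general rule.

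\begin{thm}\label{thm:determined}
Two nondegenerate graphons satisfy $I_W=I_{W'}$ if and only if $\kappa_W=\kappa_{W'}$. Consequently, let $G_n$ be connected simple graphs of minimum degree at least $\delta n$, for a fixed $\delta>0$. If $U(\T_n)$ converges in probability, then it satisfies the large deviation principle, with a rate function that depends only on the limit.
\end{thm}

Let $L_j$ be the number of vertices of degree $j$ in the UST. It is shown in \cite{HNT} that dense graphs have $L_1\ge(e^{-1}-o(1))n$ and $L_2\le(e^{-1}+o(1))n$ with high probability. We find the best exponential form of these two bounds.

\begin{thm}\label{thm:degrees}
Let $G_n$ be networks with $\theta(G_n)\to0$.
\begin{enumerate}
\item For $0<x<e^{-1}$, let $z\in(0,1)$ solve $1-x=(1-e^{-z})/z$. Then
\[
\limsup_{n\to\infty}\tfrac1n\log\PP(L_1\le xn)\le-\big(1-z+x\log(xze^z)\big).
\]
\item For $e^{-1}<x<1$,
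\[
\limsup_{n\to\infty}\tfrac1n\log\PP(L_2\ge xn)\le-\Big(x\log(ex)+(1-x)\log\frac{1-x}{1-e^{-1}}\Big).
\]
\end{enumerate}
For every sequence as in Theorem~\ref{thm:regular}, both limits exist and equal these bounds.
\end{thm}

\subsection{Graph limits and large deviations}
A graphon is a symmetric measurable function $W:[0,1]^2\to[0,1]$. It is nondegenerate if $\deg_W(x)=\int W(x,y)\dd y$ is positive almost everywhere. The cut-norm of an integrable function $p$ on $\Omega^2$ is $\|p\|_\square=\sup_{A,B}|\int_{A\times B}p|$. A matrix indexed by $\{1,\dots,n\}$ is viewed as a step function on $[0,1]^2$, with $v$ corresponding to the interval $\Omega_v=[\frac{v-1}n,\frac vn)$. If $G_n$ converges to $W$ in the cut-distance, then the vertices can be labelled so that the adjacency matrices converge to $W$ in the cut-norm \cite[Theorem 11.59]{Lov}.

We give $\bT$ the local topology and $\cP(\bT)$ the weak topology. The large deviation principle with speed $n$ and rate function $I$ means that, for every Borel set $A$,
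\[
-\inf_{A^\circ}I\le\liminf\tfrac1n\log\PP(U(\T_n)\in A)\le\limsup\tfrac1n\log\PP(U(\T_n)\in A)\le-\inf_{\overline A}I .
\]

\subsection{Necessity of the assumptions}
For a degenerate graphon, even the local limit is not determined by $W$ \cite{HNT}. The hypothesis on $\theta$ cannot be removed from Theorem~\ref{thm:general}. Indeed, let $G$ be $d$-regular and let $F$ be the proportion of vertices of degree $d+1$. Then $F(U(\T))=0$, while the branching process of $G$ shows that the supremum is at least $e^{-1}/d!$.

One might hope that the local limit determines the large deviations whenever $\theta\to0$. This is false. Take sets $A_1,A_2,B,C$ of sizes $m,3m,m,m$ and put $A=A_1\cup A_2$. Make $B$ and $C$ cliques, and join them by one edge. To obtain $G$, add each pair in $A_1\times B$ and $A_2\times C$ independently with probability $m^{-1/2}$. To obtain $G'$, add instead each pair in $A\times B$ with probability $m^{-1/2}$ and each pair in $A\times C$ with probability $3m^{-1/2}$.

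By Chernoff's bound and a union bound over pairs of sets, typical outcomes are connected, have $\theta\to0$, and have kernels that converge in the cut-norm to step kernels $p$ and $p'$. Under $p$, a step from $A_1\cup B$ is uniform in $B$, and a step from $A_2\cup C$ is uniform in $C$. Under $p'$ the steps from $B$ and $C$ are the same, but a step from $A$ goes to $B$ with probability $\frac14$ and otherwise to $C$. Proposition~\ref{prop:kernel} below gives large deviation principles with rate functions $I_p$ and $I_{p'}$.

In both branching processes, particles in $A$ are childless. A particle in $B$ or $C$ has Poisson$(1)$ children in its own class, and it has Poisson$(1)$ or Poisson$(3)$ children in $A$, respectively. A random root in $A$ has its parent in $B$ with probability $\frac14$. Hence $\kappa_p=\kappa_{p'}$.

Now let each particle in $B\cup C$ have exactly one uniform child in its own class and two uniform children in $A$. This defines a fringe law $\alpha'$ with $J_{p'}(\alpha')<\infty$, and all degrees in $\loc\alpha'$ are $1$ or $4$. On the other hand, $J_p(\alpha)<\infty$ forces particles in $C$ to have four children on average, because $\mu(A_2\cup C)=4\mu(C)$. So $I_p(\loc\alpha')=\infty>I_{p'}(\loc\alpha')$.

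\subsection{Discussion}
The law of large numbers has been extended beyond dense graphs several times. Nachmias and Peres \cite{NP} treated almost regular graphs of diverging degree, and K\'usz \cite{Kus} treated balanced networks. M\'esz\'aros and Peled \cite{MP} coupled the UST of any graph of large minimum degree with the random $1$-out subgraph, so that they differ in $o(n)$ edges on average. These results describe typical behaviour. Exponential concentration of ball frequencies around their means follows from the inequality of Pemantle and Peres \cite{PP}. That inequality gives neither the exponent nor a lower bound.

For the complete graph, Bakhtin and Heitsch \cite{BH} proved a large deviation principle for the degree distribution of bounded-degree random trees. Dembo, M\"orters and Sheffield \cite{DMS} proved large deviation principles for Galton--Watson trees with finitely many types, conditioned on their size. Our rate function has the same shape as theirs, and we claim no novelty for $K_n$ itself. Fringe laws are due to Aldous \cite{Ald}. Large deviations in the local topology were developed for sparse random graphs by Bordenave and Caputo \cite{BC}. We know of no earlier large deviation principle for the UST of general dense or regular host graphs.

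Beke, Bo\v{s}kovi\'c, Kam\v{c}ev and Wang \cite{BBKW} recently showed that an $n$-vertex tree has at most $(d/e)^ne^{o_d(1)n}$ embeddings into an $n$-vertex graph of maximum degree $d$. This is the closest earlier result to the upper bound in Theorem~\ref{thm:regular}. Their proof, like ours, combines entropy, Br\'egman's inequality and conditioning on a small amount of information.

Hladk\'y, Hng and Limbach \cite{HHL} showed that, for connected graphons of positive minimum degree, $\kappa_W$ determines $W$ up to scaling and fractional isomorphism, and they also treated disconnected graphons. This idea underlies Theorem~\ref{thm:determined}. We give a direct proof of the version we need, which has no minimum degree assumption.

We do not estimate how fast the error in Theorem~\ref{thm:general} tends to zero.

\subsection{About the proof}
Let $\phi$ be the random map in which each vertex $v$ independently chooses a parent from $P(v,\cdot)$. As in \cite{MP} we compare the UST with $\phi$, but the comparison must now hold on events of probability $e^{-Cn}$. We obtain it by passing through a rooted spanning forest with $o(n)$ components.

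Next we give each vertex a type, which records a bounded part of its tree of descendants. Once we know how many children of each type every vertex has, choosing $\phi$ amounts to choosing a perfect matching. For matrices with small entries, Br\'egman's upper bound and the van der Waerden lower bound on the permanent agree to exponential order. To use the upper bound, we first make the types nearly uncorrelated by revealing a few of them. This is the pinning method of Montanari \cite{Mon} and Raghavendra and Tan \cite{RT}. To use the lower bound, we sample the offspring counts independently and pad the resulting matrix. Both bounds lead to the same convex functional, and its convexity yields Theorems~\ref{thm:regular} and~\ref{thm:determined}.

\subsection{Organisation of the paper}
Section~\ref{sec:rate} studies the rate function. Section~\ref{sec:transfer} replaces the UST by the random map, and Section~\ref{sec:map} finds the large deviations of that map. Theorems~\ref{thm:graphon}--\ref{thm:determined} are proved in Section~\ref{sec:proofs}, and Theorem~\ref{thm:degrees} in Section~\ref{sec:degrees}.

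\section{Types, plans and the rate function}\label{sec:rate}

We write $H(\cdot)$ and $H(\cdot\mid\cdot)$ for Shannon entropy and conditional entropy, and $\ch(t)$ for the number of children of the root of $t$. The set $\bN$ includes $0$.

\subsection{Types}
Fix integers $h,M\ge1$. For a rooted tree $t$, let $[t]_0$ be a fixed symbol. For $j\ge1$, let $[t]_j=\star$ if $\ch(t)>M$, and otherwise let $[t]_j$ be the multiset of the values $[t']_{j-1}$ over the branches $t'$. Note that $[t]_j$ determines $[t]_{j-1}$. The {\bf type} of $t$ is $[t]_h$. Let $S$ be the finite set of types, and let $k=|S|$. The type of a tree is a function $\Psi(N)$ of the vector $N\in\bN^S$ that counts its branches of each type. Induction on $j$ gives the following property.
\begin{itemize}
\item[$(*)$] Label the vertices of a tree by elements of $S$. Suppose that, in generations $0,\dots,h-1$, each label is $\Psi$ of the vector counting the labels of the children. Then the label of the root is the type of the tree.
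\end{itemize}

Let $f$ be a partial map from $V$ to $V$, where $|V|=n$. Its {\bf roots} are the vertices at which it is undefined. For $u\in V$, let $t_f(u)$ be the tree whose $j$th generation is a copy of $f^{-j}(u)$, with parents given by $f$. Let $\tau^f_u$ be its type. For $s\in S^V$ put
\[
N^{s,f}_u(\sigma)=|\{v:f(v)=u,\ s_v=\sigma\}|,\qquad L(s)=\frac1n\sum_u\delta_{s_u}.
\]
We abbreviate $N(f)=N^{\tau^f,f}$ and $L(f)=L(\tau^f)$.

\begin{lem}\label{lem:stable}
If $s_u=\Psi(N_u^{s,f})$ for all $u$ outside a set $B$, then $s$ and $\tau^f$ differ in at most $h|B|$ places. In particular, changing $f$ at one vertex changes at most $2h$ types.
\end{lem}
\begin{proof}
By $(*)$, they agree outside $\bigcup_{j<h}f^j(B)$.
\end{proof}

For a fringe law $\alpha$, let $\nu_\alpha\in\cP(S)$ be the law of the type. For a forest $\mathcal F$, let $X_T(\mathcal F)$ be the number of vertices whose $r$-ball is isomorphic to $T$.

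\begin{lem}\label{lem:patterns}
Let $T$ be a pattern with $2r\le h$ and $|T|\le M$. There are a function $g_T:S\to\bN$ and a constant $C$ such that:
\begin{enumerate}
\item $\Freq(T;\loc\alpha)=\langle\nu_\alpha,g_T\rangle$ for every fringe law $\alpha$;
\item if $f$ is an acyclic partial map with $j$ roots and $\mathcal F$ is its undirected forest, then $|X_T(\mathcal F)-n\langle L(f),g_T\rangle|\le Cj$;
\item adding an edge to a forest, without creating a cycle, changes $X_T$ by at most $C$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $t^+$ be $t$ with an extra leaf attached to the root. Let $g_T(t)$ count the vertices $v$ in generation $r-1$ of $t$ with $B_{t^+}(v,r)\cong T$. The vertices within distance $r-1$ of such a $v$ include all its ancestors, lie in generations at most $2r-2$, and have at most $M$ children. So $g_T(t)$ depends only on the type of $t$. The count in Definition~\ref{def:rate}(2) is the sum of $g_T$ over the branches, which gives (1).

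For any vertex $x$ of a forest, only boundedly many vertices $v$ within distance $r-1$ of $x$ have an $r$-ball isomorphic to $T$, because all degrees on the path from $x$ to $v$ are at most $M$. This gives (3). For (2), suppose that $v$ has at least $r$ strict ancestors. Then $v$ is counted by $X_T(\mathcal F)$ if and only if it is counted by $g_T(t_f(u))$ for $u=f^{r-1}(v)$. All other vertices are within distance $r-1$ of a root, and they contribute $O(j)$ to each of the two counts.
\end{proof}

\subsection{Plans}
Let $\xi=(\xi_y)_{y\in\Omega}$ be a measurable family of probability measures on $\bN^S$. Write $m_y$ for the mean of $\xi_y$, and $\pi_y$ for its image under $\Psi$. A {\bf plan} consists of such a family and a function $q:\Omega^2\times S\to[0,\infty)$ such that, almost everywhere,
\begin{equation}\label{eq:plan}
\int q(x,y,\sigma)\dd\mu(y)=\pi_x(\sigma),\qquad\int q(x,y,\sigma)\dd\mu(x)=m_y(\sigma).
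\end{equation}
Its {\bf type distribution} is $\int\pi_y\dd\mu(y)$, and its {\bf cost} is
\begin{equation}\label{eq:cost}
\cE(\xi,q)=\sum_\sigma\iint q\log\frac qp\dd\mu\dd\mu+\int\Big(H(\pi_y)+H(\xi_y\,\|\,\Poi(m_y))\Big)\dd\mu(y).
\end{equation}
Here $\Poi(m)$ is the law of independent Poisson variables with means $m(\sigma)$. Let $K_p(\nu)$ be the infimum of the costs of the plans with type distribution $\nu$.

\begin{lem}\label{lem:reduce}
$K_p(\nu)=\inf\{J_p(\alpha):\nu_\alpha=\nu\}$.
\end{lem}
\begin{proof}
Let $J_p(\alpha)<\infty$. Given that the root has mark $y$, let $\pi_y$ be the law of the type. Let $\zeta_y$ be the law of the point process on $\Omega\times S$ that lists the root marks and types of the branches. Under $\Phi_p\alpha$ this process is Poisson with intensity $\lambda_y(x,\sigma)=p(x,y)\pi_x(\sigma)$. By data processing,
\begin{equation}\label{eq:dp}
J_p(\alpha)\ge\int H(\zeta_y\,\|\,\Poi(\lambda_y))\dd\mu(y).
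\end{equation}
In particular, the intensity of $\zeta_y$ has a density $q_y=q(\cdot,y,\cdot)$. Let $\xi_y$ be the law of the vector of counts by type. Since $\alpha$ is a fringe law, $(\xi,q)$ is a plan. The formula for the density of one Poisson process with respect to another gives
\[
H(\zeta_y\,\|\,\Poi(\lambda_y))=H(\zeta_y\,\|\,\Poi(q_y))+\sum_\sigma\int\Big(q_y\log\frac{q_y}{\lambda_y}-q_y+\lambda_y\Big)\dd\mu .
\]
The first term on the right is at least $H(\xi_y\,\|\,\Poi(m_y))$. Equality holds if, given the counts, the marks are independent with densities $q(\cdot,y,\sigma)/m_y(\sigma)$. Both $q$ and $\lambda$ have total mass one, so integrating over $y$ gives $J_p(\alpha)\ge\cE(\xi,q)$.

Conversely, take a plan of finite cost and run the following branching process on $\Omega\times S$. The root has law $\pi_y(\sigma)\dd\mu(y)$. A particle $(y,\sigma)$ draws $N$ from $\xi_y$ conditioned on $\Psi(N)=\sigma$. For each $\sigma'$ it has $N(\sigma')$ children with label $\sigma'$, whose marks are independent with density $q(\cdot,y,\sigma')/m_y(\sigma')$. By \eqref{eq:plan}, the intensity of the first generation is the law of the root. By $(*)$, the labels are the types. So the law $\alpha$ of the marked tree is a fringe law, and $\nu_\alpha$ is the type distribution of the plan. Given the root mark $y$ and the root marks and types of the branches, the branches have the same law under $\alpha$ as under $\Phi_p\alpha$. Hence both inequalities above are equalities.
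\end{proof}

Put $pf(x)=\int p(x,y)f(y)\dd\mu(y)$ and $p^*f(y)=\int p(x,y)f(x)\dd\mu(x)$. A measure preserving map $\ell:(\Omega,\mu)\to(\Omega',\mu')$ is a {\bf quotient map} if $p$ and $p^*$ both preserve the class of nonnegative $\ell$-measurable functions, modulo null sets. The {\bf quotient kernel} $p'$ is the conditional expectation of $p$ given $(\ell x,\ell y)$. In this situation $\ell$ sends $p(x,y)\dd\mu(x)$ to $p'(x',\ell y)\dd\mu'(x')$ for almost every $y$, and it sends $p(x,y)\dd\mu(y)$ to $p'(\ell x,y')\dd\mu'(y')$ for almost every $x$.

\begin{lem}\label{lem:quotient}
The function $K_p$ is convex, and $K_p=K_{p'}$ for every quotient kernel $p'$.
\end{lem}
\begin{proof}
Expanding the last term of \eqref{eq:cost} shows that the cost is the integral over $y$ of
\begin{equation}\label{eq:convex}
\sum_\sigma\int q\log\frac{q}{m_y(\sigma)p}\dd\mu(x)-\big(H(\xi_y)-H(\pi_y)\big)+\sum_\sigma\EE_{\xi_y}\big[N(\sigma)+\log N(\sigma)!\big].
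\end{equation}
The entropies are finite because $m_y$ is finite. The first term is convex in $(q,m_y)$ by the log-sum inequality. The difference of entropies equals $H(N\mid\Psi(N))$, which is concave in $\xi_y$. The last term is linear. So the cost is convex, and since \eqref{eq:plan} is linear, $K_p$ is convex.

Given a plan for $p$, push $q(x,y,\sigma)\dd\mu(x)$ forward by $\ell$, for each $y$. This does not increase \eqref{eq:convex}, and it replaces $p(\cdot,y)$ by $p'(\cdot,\ell y)$. Then average $\xi_y$ and the new $q$ over the fibres of $\ell$. By Jensen's inequality we obtain a plan for $p'$ with the same type distribution and no larger cost. Conversely, a plan $(\xi',q')$ for $p'$ of finite cost lifts to
\[
\xi_y=\xi'_{\ell y},\qquad q(x,y,\sigma)=p(x,y)\,\frac{q'(\ell x,\ell y,\sigma)}{p'(\ell x,\ell y)} .
\]
The two properties of $\ell$ give \eqref{eq:plan}, and the cost is unchanged.
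\end{proof}

\subsection{Properties of the rate function}
We may regard $\mu$ as a Borel measure on $[0,1]$. Marked trees then form a Polish space, in which two trees are close if large balls are isomorphic by a map that changes the marks only slightly.

\begin{lem}\label{lem:compact}
Let $p_i,p$ be kernels on $(\Omega,\mu)$ with $\|p_i-p\|_\square\to0$, and let $\alpha_i$ be fringe laws with $J_{p_i}(\alpha_i)\le C$. Along a subsequence, $\alpha_i$ converges weakly to a fringe law $\alpha$ with $J_p(\alpha)\le\liminf J_{p_i}(\alpha_i)$. Along it, $\nu_{\alpha_i}\to\nu_\alpha$ and $\loc\alpha_i\to\loc\alpha$.
\end{lem}
\begin{proof}
Under a fringe law, the expected number of vertices in a given generation with more than $R$ children is at most $1/R$. So the $\alpha_i$ are tight. Pass to a subsequence along which $J_{p_i}(\alpha_i)$ tends to its lower limit and $\alpha_i\to\alpha$.

Let $Y_\lambda$ denote a Poisson variable of mean $\lambda$, and let $b_i=p_i^*1$. For $a>0$, the variational inequality for relative entropy, applied given the root mark, yields
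\[
a\int\ch\cdot\one_{\{\ch>R\}}\dd\alpha_i\le C+\int\log\EE\exp\big(aY_{b_i(y)}\one_{\{Y_{b_i(y)}>R\}}\big)\dd\mu(y).
\]
The integrand on the right is at most $(e^a-1)b_i(y)$. It tends to zero as $R\to\infty$, uniformly where $b_i(y)$ is bounded. Since $b_i\to b$ in $L^1$, the integral tends to zero uniformly in $i$. As $a$ is arbitrary, $\ch$ is uniformly integrable under the $\alpha_i$. Hence the identity defining a fringe law, tested against bounded continuous functions, passes to the limit.

Let $g$ be a continuous function from marked trees to $[0,1]$. Let $a_i(x)$ and $a(x)$ be its conditional expectations given the root mark, under $\alpha_i$ and $\alpha$. Since the root mark always has law $\mu$, we have $a_i\to a$ weak-$*$ in $L^\infty(\mu)$. By dominated convergence $p^*a_i\to p^*a$ in $L^1$. Also $\|p_i^*a_i-p^*a_i\|_1\le2\|p_i-p\|_\square$. Apply this to a countable convergence-determining family of functions $g$. Along a further subsequence, for almost every $y$, the finite measures $p_i(x(t),y)\alpha_i(\mathrm dt)$ converge weakly to $p(x(t),y)\alpha(\mathrm dt)$. Therefore $\Phi_{p_i}\alpha_i\to\Phi_p\alpha$, and the bound on $J_p(\alpha)$ follows from the joint lower semicontinuity of relative entropy. Finally, the type is a locally constant function of the tree, so the last assertion follows from Lemma~\ref{lem:patterns}(1).
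\end{proof}

\begin{prop}\label{prop:rate}
For every kernel $p$, the function $I_p$ is convex, has compact level sets, and vanishes only at $\kappa_p$. Moreover, $I_p=I_{p'}$ for every quotient kernel $p'$.
\end{prop}
\begin{proof}
Lemma~\ref{lem:compact} with $p_i=p$ shows that the level sets are compact and that the infimum defining $I_p$ is attained when it is finite. Together with Lemmas~\ref{lem:patterns} and~\ref{lem:reduce}, it also gives
\[
I_p(\rho)=\sup_{\mathcal Q}\ \inf\{K_p(\nu):\langle\nu,g_T\rangle=\Freq(T;\rho)\text{ for all }T\in\mathcal Q\},
\]
where $\mathcal Q$ ranges over finite sets of patterns and $h,M$ are chosen large enough for $\mathcal Q$. Convexity and invariance under quotients now follow from Lemma~\ref{lem:quotient}.

We have $J_p(\alpha)=0$ exactly when $\alpha=\Phi_p\alpha$. By induction on the depth, the only solution is the branching process of $p$. This is a fringe law because $p1=1$. Applying Mecke's formula for Poisson processes $r$ times, along the path from the root to a vertex of generation $r$, shows that its image under $\loc$ is $\kappa_p$.
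\end{proof}

\section{From the UST to a random map}\label{sec:transfer}

In this section and the next, $P$ runs through a sequence of $n\times n$ stochastic matrices with $\theta=\theta(P)\to0$. The map $\phi:V\to V$ has independent values with $\PP(\phi(v)=u)=P(v,u)$. Implicit constants may depend on $h$, $M$ and the test function.

Call a sequence of random variables $D\ge0$ {\bf negligible} if $\EE e^{aD}=e^{o(n)}$ for every fixed $a>0$. For example, a sum of independent Bernoulli variables with total mean $o(n)$ is negligible.

\begin{lem}\label{lem:negligible}
If $|Y|\le Cn$ and $|Y'-Y|\le D$ with $D$ negligible, then $\log\EE e^{Y'}=\log\EE e^Y+o(n)$.
\end{lem}
\begin{proof}
For fixed $\eta,a>0$ we have $\EE[e^D;D>\eta n]\le e^{-a\eta n+o(n)}$. For large $a$, the event $D>\eta n$ thus contributes at most $e^{-(C+\eta+1)n}$ to either expectation, while $\EE e^Y\ge e^{-Cn}$. Off this event, $|Y-Y'|\le\eta n$.
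\end{proof}

\begin{prop}\label{prop:transfer}
Suppose that $P$ is the transition matrix of a network $G$ with UST $\T$. Let $F$ be as in Theorem~\ref{thm:general}, with $f$ bounded and Lipschitz on $\mathbb R^m$. Put $\widetilde F(\nu)=f(\langle\nu,g_{T_1}\rangle,\dots,\langle\nu,g_{T_m}\rangle)$. Then
\[
\log\EE e^{nF(U(\T))}=\log\EE e^{n\widetilde F(L(\phi))}+o(n).
\]
\end{prop}
\begin{proof}
Write $Y(\cdot)=n\widetilde F(L(\cdot))$ and $\eps=1/\log(1/\theta)$. Let $\phi_\eps$ be obtained from $\phi$ by making each vertex a root independently with probability $\eps$. Let $\chi$ be $\phi_\eps$ conditioned to be acyclic, and let $j$ be its number of roots.

By reversibility, the eigenvalues $\lambda_i$ of $P$ lie in $[-1,1]$. They satisfy $\sum\lambda_i=0$ and $\sum\lambda_i^2=\sum P(v,u)P(u,v)\le\theta n$. The matrix-tree theorem gives
\[
\PP(\phi_\eps\text{ is acyclic})=\prod_i\big(1-(1-\eps)\lambda_i\big),\qquad
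\EE z^j=\prod_i\Big(1+\frac{(z-1)\eps}{1-(1-\eps)\lambda_i}\Big).
\]
For $|t|\le1-\eps$, the power series of the logarithm gives $-\log(1-t)\le t+t^2(1+\log(1/\eps))$. So the first product is $e^{-o(n)}$. At most $4\theta n$ eigenvalues exceed $\frac12$, so for $z\ge1$ the second product is at most $\exp((z-1)(2\eps+4\theta)n)$. Hence $j$ is negligible.

Join a new vertex to each $v$ by an edge whose conductance is $\eps/(1-\eps)$ times the total conductance at $v$. The forest of $\chi$ is the restriction to $G$ of the UST of this larger network. By the Feder--Mihail theorem \cite{FM} (see \cite[Lemma 10.3]{LP}), such a restriction is stochastically dominated by the UST of $G$. So we may couple so that $\T$ is the forest of $\chi$ with $j-1$ edges added. Lemmas~\ref{lem:patterns} and~\ref{lem:negligible} give
\begin{equation}\label{eq:acyclic}
\log\EE e^{nF(U(\T))}=\log\EE e^{Y(\chi)}+o(n)=\log\EE\big[e^{Y(\phi_\eps)};\phi_\eps\text{ is acyclic}\big]+o(n).
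\end{equation}
The number of roots of $\phi_\eps$ is negligible. By Lemmas~\ref{lem:stable} and~\ref{lem:negligible}, the right-hand side of \eqref{eq:acyclic} is at most $\log\EE e^{Y(\phi)}+o(n)$.

For the reverse bound, let $c$ be the number of cycles of $\phi$, and choose one vertex on each. Given $\phi$, these are exactly the roots of $\phi_\eps$ with probability at least $\eps^c(1-\eps)^n$. So the last expectation in \eqref{eq:acyclic} is at least $(1-\eps)^n\,\EE e^{Y(\phi)-D}$, where $D=c\,(C+\log(1/\eps))$ for a constant $C$. It remains to show that $D$ is negligible. We have $c\le\eps n+c'$, where $c'$ counts the cycles of length at most $1/\eps$. Expanding $z^{c'}$ over families of disjoint cycles gives, for $z\ge1$,
\[
\EE z^{c'}\le\exp\Big(z\sum_{2\le i\le1/\eps}\tr P^i\Big)\le\exp(z\theta n/\eps).
\]
Take $z=e^{aC}\eps^{-a}$. Then $z\theta/\eps\to0$ and $\eps\log z\to0$, as required.
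\end{proof}

\section{Large deviations of the random map}\label{sec:map}

Reversibility is not used in this section. We write $K_P$ for $K_{nP}$.

\begin{thm}\label{thm:map}
For every Lipschitz function $F:\cP(S)\to\mathbb R$,
\[
\frac1n\log\EE e^{nF(L(\phi))}=\sup_\nu\{F(\nu)-K_P(\nu)\}+o(1).
\]
\end{thm}

On the finite space $V$ we divide the density $q$ by $n$. The conditions \eqref{eq:plan} become $\sum_uq(v,u,\sigma)=\pi_v(\sigma)$ and $\sum_vq(v,u,\sigma)=m_u(\sigma)$, and
\begin{equation}\label{eq:costV}
n\cE(\xi,q)=\sum q\log\frac qP+\sum_vH(\pi_v)+\sum_uH(\xi_u\,\|\,\Poi(m_u)).
\end{equation}
Sums of arrays without a stated range are over $(v,u,\sigma)\in V\times V\times S$.

\subsection{Preliminaries}
The first lemma follows by sampling from Br\'egman's theorem \cite{Bre}: a square $0$--$1$ matrix with positive row sums $d_i$ has permanent at most $\prod(d_i!)^{1/d_i}$.

\begin{lem}\label{lem:bregman}
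A square matrix $A$ with entries in $[0,a]$ and row sums $Z_i$ satisfies $\per A\le\prod_i(Z_i/e+\sqrt{aZ_i})$.
\end{lem}
\begin{proof}
Since $d!\le e\sqrt d\,(d/e)^d\le(1+e/\sqrt d)^d(d/e)^d$, we have $(d!)^{1/d}\le d/e+\sqrt d$. Let $B$ have independent Bernoulli entries with means $A/a$, and let $d_i$ be its row sums. Then $\per(A/a)=\EE\per B\le\prod_i\EE(d_i/e+\sqrt{d_i})$. Apply Jensen's inequality.
\end{proof}

The second lemma is a known consequence of the Egorychev--Falikman theorem \cite{Ego,Fal}, which says that an $m\times m$ doubly stochastic matrix has permanent at least $m!/m^m\ge e^{-m}$; compare Gurvits \cite{Gur}. Put $\psi(j)=j^je^{-j}/j!$, and note that $e^{-j}\le\psi(j)\le1$.

\begin{lem}\label{lem:vdw}
Let $x$ be a nonnegative matrix with row sums $1$ and integer column sums $N_j$. Let $A$ be a nonnegative matrix of the same shape. Then
\[
\sum_f\prod_iA(i,f(i))\ge\exp\Big(-\sum_{i,j}x(i,j)\log\frac{x(i,j)}{A(i,j)}\Big)\prod_j\psi(N_j),
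\]
where $f$ ranges over the maps from rows to columns with $|f^{-1}(j)|=N_j$ for all $j$.
\end{lem}
\begin{proof}
By continuity we may assume that $A>0$. Repeat column $j$ of $A$ exactly $N_j$ times to get an $m\times m$ matrix $\tilde A$. The left-hand side is $\per\tilde A/\prod N_j!$. Split column $j$ of $x$ into $N_j$ equal parts to get a doubly stochastic matrix $\tilde x$. By Sinkhorn's theorem, $\tilde A=D_1BD_2$ with $D_1,D_2$ positive diagonal and $B$ doubly stochastic. Then $\per\tilde A\ge e^{-m}\det(D_1D_2)$, and
\[
\log\det(D_1D_2)\ge\log\det(D_1D_2)-\sum\tilde x\log\frac{\tilde x}B=-\sum\tilde x\log\frac{\tilde x}{\tilde A}=-\sum x\log\frac xA+\sum_jN_j\log N_j .\qedhere
\]
\end{proof}

\begin{lem}\label{lem:flat}
Let $y$ be a nonnegative, possibly random, array on $V\times V\times S$.
\begin{enumerate}
\item If $\EE\sum y\log(y/P)\le O(n)$, then $\EE\sum y\one_{\{y>\eta\}}=o(n)$ for every fixed $\eta>0$.
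\item If $0\le x\le y$, then for every $\eta\in(0,1)$,
\[
\sum x\log\frac xP\le\sum y\log\frac yP+\eta n+\log\frac k\eta\cdot\sum(y-x).
\]
\end{enumerate}
\end{lem}
\begin{proof}
For $R>1$ we have $y\one_{\{y>\eta\}}\le y\log^+(y/P)/\log R+R^2P^2/\eta$. Also $y\log^+(y/P)\le y\log(y/P)+P/e$. So the expectation in (1) is at most $O(n/\log R)+kR^2\theta n/\eta$, which proves (1).

The function $t\mapsto t\log(t/P)$ is superadditive. Put $D=\sum(y-x)$. The log-sum inequality gives $\sum(y-x)\log((y-x)/P)\ge D\log(D/(kn))$. Since $D\log(\eta n/D)\le\eta n$, (2) follows.
\end{proof}

\subsection{The upper bound}

\begin{prop}\label{prop:upper}
Fix $C>0$ and $\delta\in(0,1)$. Let $\cA$ be a set of maps with $\PP(\phi\in\cA)\ge e^{-Cn}$. There is a plan whose type distribution lies in the convex hull of $L(\cA)$ and whose cost satisfies
\[
n\cE\le-\log\PP(\phi\in\cA)+2k\delta n+o(n).
\]
\end{prop}
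\begin{proof}
Write $s=\tau^\phi$ and $N=N(\phi)$, so that $s_u=\Psi(N_u)$.

\smallskip\emph{Step 1: pinning.} Condition on $\cA$. For $R\subseteq V$, the quantity $\sum_vH(s_v\mid s_R)$ lies in $[0,n\log k]$. Adding a vertex $v'$ to $R$ lowers it by $\sum_v\MI(s_v;s_{v'}\mid s_R)$, where $\MI$ is mutual information. Starting from the empty set, add vertices as long as some vertex lowers it by more than $\delta^{-1}\log k$. We stop with
\[
|R|\le\delta n,\qquad\sum_{v,v'}\MI(s_v;s_{v'}\mid s_R)\le\delta^{-1}n\log k .
\]
By Markov's inequality, with probability at least $\frac12$ the value of $s_R$ is such that the sum of mutual informations, conditioned on this value, is at most $2\delta^{-1}n\log k$. One such value has probability at least $\frac12k^{-\delta n}$. Let $\cA'\subseteq\cA$ be the corresponding set of maps, and put $\Lambda=-\log\PP(\phi\in\cA')$. Then
\begin{equation}\label{eq:Lambda}
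\Lambda\le-\log\PP(\phi\in\cA)+\delta n\log k+\log2=O(n).
\end{equation}
From now on, expectations and entropies refer to the law $Q$ of $\phi$ conditioned on $\cA'$. By Pinsker's inequality, for each $\sigma$,
\begin{equation}\label{eq:cov}
\sum_{v,v'}\Cov(\one_{\{s_v=\sigma\}},\one_{\{s_{v'}=\sigma\}})^2\le\delta^{-1}n\log k .
\end{equation}

\emph{Step 2: the plan.} Let $\xi_u$ be the law of $N_u$, and let $q(v,u,\sigma)=Q(\phi(v)=u,\ s_v=\sigma)$. This is a plan, with type distribution $\EE L(\phi)$. We have
\begin{equation}\label{eq:entropy}
\Lambda=-H(\phi)-\sum q\log P,\qquad H(\phi)\le\sum_uH(\xi_u)+H(\phi\mid N).
\end{equation}
Since also $H(\phi)\le\sum_vH(\phi(v),s_v)=-\sum q\log q$, we get $\sum q\log(q/P)\le\Lambda$. So Lemma~\ref{lem:flat}(1) applies to $q$.

Pairs $(u,\sigma)$ with $m_u(\sigma)=0$ play no role below. For the others, put $\beta_{u\sigma}(v)=q(v,u,\sigma)/m_u(\sigma)$. For fixed $\eta,\gamma>0$ we have $\sum q\one_{\{\beta>\eta\}}\le k\gamma n+\sum q\one_{\{q>\eta\gamma\}}$. Hence $\sum q\one_{\{\beta>\eta\}}=o(n)$ for each fixed $\eta$. We can therefore let $\eta=\eta_n$ tend to zero so slowly that $\log(1/\eta)\sum q\one_{\{\beta>\eta\}}=o(n)$. Define
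\[
w_{u\sigma}(v)=\frac{\min\{\beta_{u\sigma}(v),\eta\}}{\max\{\pi_v(\sigma),\delta\}},\qquad Z_{u\sigma}=\sum_vw_{u\sigma}(v)\one_{\{s_v=\sigma\}} .
\]
Then $w\le\eta/\delta$, $Z_{u\sigma}\le1/\delta$ and $\EE Z_{u\sigma}\le1$. Since $\beta\le1$ and $\pi\log^+(\delta/\pi)\le\delta$,
\begin{equation}\label{eq:logw}
-\sum q\log w\le\sum q\log\frac{m_u(\sigma)\pi_v(\sigma)}{q}+k\delta n+o(n).
\end{equation}

\emph{Step 3: Br\'egman's bound.} Given $N$, form an $n\times n$ matrix with columns indexed by $V$ and with $N_u(\sigma)$ copies of the row $(w_{u\sigma}(v)\one_{\{s_v=\sigma\}})_v$ for each $(u,\sigma)$. Each map $\phi$ with $N(\phi)=N$ accounts for $\prod N_u(\sigma)!$ terms of the permanent, each equal to $\prod_vw_{\phi(v)s_v}(v)$. Note that
\[
\log\big(Z/e+\sqrt{Z\eta/\delta}\big)\le-1+e\sqrt{\eta/\delta}+\log^+Z .
\]
Gibbs' inequality and Lemma~\ref{lem:bregman} therefore give
\begin{equation}\label{eq:cond}
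H(\phi\mid N)+\sum q\log w\le-n-\sum_{u,\sigma}\EE\log N_u(\sigma)!+\sum_{u,\sigma}\EE\big[N_u(\sigma)\log^+Z_{u\sigma}\big]+o(n).
\end{equation}

\emph{Step 4: the last sum in \eqref{eq:cond} is $o(n)$.} Fix $\sigma$ and put $\Gamma(v,v')=\sum_um_u(\sigma)w_{u\sigma}(v)w_{u\sigma}(v')$. The entries of $\Gamma$ are at most $\eta\delta^{-2}$, and its row sums are at most $\delta^{-2}$. So $\sum\Gamma(v,v')^2\le\eta\delta^{-4}n$. By \eqref{eq:cov} and the Cauchy--Schwarz inequality,
\[
\sum_um_u(\sigma)\Var Z_{u\sigma}=\sum_{v,v'}\Gamma(v,v')\Cov(\one_{\{s_v=\sigma\}},\one_{\{s_{v'}=\sigma\}})=o(n).
\]
Fix $\gamma>0$. Let $B$ be the random set of vertices $u$ for which some $\sigma$ has both $m_u(\sigma)\ge\gamma b(u)$ and $Z_{u\sigma}>1+\gamma$. Write $b(B)=\sum_{u\in B}b(u)$. By Chebyshev's inequality, $\EE b(B)=o(n)$. For the unconditioned map and $0<\gamma'<\gamma$, Chernoff's bound gives
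\[
\PP\big(\exists B'\subseteq V:\ b(B')\le\gamma'n,\ |\phi^{-1}(B')|\ge\gamma n\big)\le2^n(e\gamma'/\gamma)^{\gamma n}.
\]
For small enough fixed $\gamma'$, this is $o(e^{-\Lambda})$. Hence $\EE|\phi^{-1}(B)|\le\gamma n+o(n)$ under $Q$. The pairs with $m_u(\sigma)<\gamma b(u)$ have $\sum m_u(\sigma)\le k\gamma n$. So the last sum in \eqref{eq:cond} is at most $\gamma n+(k+1)\gamma n\log(1/\delta)+o(n)$. As $\gamma$ is arbitrary, it is $o(n)$.

\smallskip
Combining \eqref{eq:entropy}, \eqref{eq:logw} and \eqref{eq:cond}, and using $\sum_{u,\sigma}m_u(\sigma)=n$, we obtain
\begin{align*}
\Lambda+k\delta n+o(n)\ge{}&\sum q\log\frac qP+\sum_vH(\pi_v)\\
&+\sum_u\Big(-H(\xi_u)+\sum_\sigma\big(m_u(\sigma)-m_u(\sigma)\log m_u(\sigma)+\EE\log N_u(\sigma)!\big)\Big).
\end{align*}
The right-hand side is \eqref{eq:costV}. Now use \eqref{eq:Lambda}.
\end{proof}

\subsection{The lower bound}
Here we allow a small error in the constraints. A sequence of pairs $(\xi,q)$ is an {\bf approximate plan} if
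\[
\sum_{v,\sigma}\Big|\sum_uq(v,u,\sigma)-\pi_v(\sigma)\Big|+\sum_{u,\sigma}\Big|\sum_vq(v,u,\sigma)-m_u(\sigma)\Big|=o(n).
\]
Its cost is still defined by \eqref{eq:costV}, and its type distribution is $\frac1n\sum_v\pi_v$.

\begin{prop}\label{prop:lower}
Let $(\xi,q)$ be an approximate plan with type distribution $\nu$ and cost $\cE\le C$. For every Lipschitz $F:\cP(S)\to\mathbb R$,
\[
\log\EE e^{nF(L(\phi))}\ge nF(\nu)-n\cE-o(n).
\]
\end{prop}
\begin{proof}
Since $\sum q\log(q/P)\ge-kn/e$, each of the three sums in \eqref{eq:costV} is $O(n)$. Also $\sum q$ and $\sum m_u(\sigma)$ are $n+o(n)$. By Lemma~\ref{lem:flat}(1), the entries $q(v,v,\sigma)$ have total mass $o(n)$. Set them to zero, and then decrease $q$ so that
\[
\sum_uq(v,u,\sigma)\le\pi_v(\sigma),\qquad\sum_vq(v,u,\sigma)\le m_u(\sigma).
\]
This removes mass $o(n)$, so by Lemma~\ref{lem:flat}(2) it raises $n\cE$ by at most $o(n)$.

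\smallskip\emph{Step 1: a random fractional matching.} Sample $N_u$ from $\xi_u$, independently for $u\in V$, and put $s_u=\Psi(N_u)$. Define
\[
y(v,u,\sigma)=q(v,u,\sigma)\,\frac{\one_{\{s_v=\sigma\}}}{\pi_v(\sigma)}\,\frac{N_u(\sigma)}{m_u(\sigma)},
\]
with $y=0$ where $q=0$. Since $q$ vanishes on the diagonal, $\EE y=q$. Put $\Xi=\sum_{u,\sigma}\EE[N_u(\sigma)\log(N_u(\sigma)/m_u(\sigma))]$. Each term of $\Xi$ is nonnegative by Jensen's inequality, so
\begin{equation}\label{eq:Ey}
\EE\sum y\log\frac yP\le\sum q\log\frac qP+\sum_vH(\pi_v)+\Xi .
\end{equation}
The formula for Poisson probabilities gives
\begin{equation}\label{eq:Xi}
\Xi-\sum_{u,\sigma}\EE\log\psi(N_u(\sigma))-\sum_uH(\xi_u)=\sum_uH(\xi_u\,\|\,\Poi(m_u)).
\end{equation}
Comparison with geometric distributions shows that $H(\xi_u)\le k+\sum_\sigma m_u(\sigma)$. As $\psi\le1$, it follows that $\Xi=O(n)$. Thus Lemma~\ref{lem:flat}(1) applies to $y$.

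We claim that $\EE D=o(n)$, where
\[
D=D(N)=\sum_v\Big|1-\sum_{u,\sigma}y(v,u,\sigma)\Big|+\sum_{u,\sigma}\Big|N_u(\sigma)-\sum_vy(v,u,\sigma)\Big| .
\]
For independent $X_i\ge0$ with $\sum\EE X_i\le1$, truncation at $\eta$ gives
\[
\EE\Big|\sum(X_i-\EE X_i)\Big|\le\sqrt\eta+2\sum\EE X_i\one_{\{X_i>\eta\}} .
\]
Apply this, given $N_v$, to the variables $y(v,u,s_v)$ with $u\ne v$. Apply it also, given $N_u$ with $N_u(\sigma)\ge1$, to the variables $y(v,u,\sigma)/N_u(\sigma)$ with $v\ne u$, and multiply by $N_u(\sigma)$. Summing, we get
\[
\EE D\le\Big(n+\sum m_u(\sigma)-2\sum q\Big)+\sqrt\eta\Big(n+\sum m_u(\sigma)\Big)+4\,\EE\sum y\one_{\{y>\eta\}} .
\]
This is at most $2\sqrt\eta\,n+o(n)$, and $\eta$ is arbitrary, so the claim follows.

\smallskip\emph{Step 2: van der Waerden's bound.} Fix an outcome $N$ and a number $\eta\in(0,1)$. Put $\Delta=\|N-N^{s,\phi}\|_1$, where only $\phi$ is random. We show that
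\begin{equation}\label{eq:delta}
\log\PP(\Delta\le4D+2)\ge-\sum y\log\frac yP+\sum_{u,\sigma}\log\psi(N_u(\sigma))-2\eta n-C_\eta(D+1),
\end{equation}
where $C_\eta$ denotes a constant depending on $\eta$.

View $y$ as a matrix with rows $v$ and columns $(u,\sigma)$. By removing mass at most $D$, we get a matrix $x\le y$ with row sums at most $1$ and column sums at most $N_u(\sigma)$. The total shortfall of its rows is at most $2D$, and so is that of its columns. Let $d\le2D+1$ be the total column shortfall, rounded up. Add $d$ identical dummy rows that together make up the shortfall of every column. Then add one column $*$ that brings every row sum to $1$. The sum $N_*$ of this column equals $n+d-\|N\|_1$, so it is an integer, and $N_*\le2D+1$.

Apply Lemma~\ref{lem:vdw} to the enlarged matrix $x$. On the original rows take $A(v,(u,\sigma))=P(v,u)\one_{\{s_v=\sigma\}}$ and $A(v,*)=1$. On the dummy rows take $A=x$. The new entries contribute nonpositive terms to $\sum x\log(x/A)$, and $\psi(N_*)\ge e^{-N_*}$. By Lemma~\ref{lem:flat}(2), the logarithm of the right-hand side in Lemma~\ref{lem:vdw} is at least
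\[
-\sum y\log\frac yP+\sum_{u,\sigma}\log\psi(N_u(\sigma))-\eta n-C_\eta(D+1).
\]
On the left-hand side, first sum over the choices of the dummy rows, which have total weight at most one. Then fix the set $R$ of vertices sent to $*$, and replace each weight $A(v,*)=1$ by $\sum_uP(v,u)$. What remains is at most the probability of a set of maps $\phi$, each of which has $\Delta\le d+N_*\le4D+2$. There are at most $\sum_{i\le N_*}\binom ni\le e^{\eta n}\eta^{-N_*}$ choices of $R$. This proves \eqref{eq:delta}.

\smallskip\emph{Step 3: summing over $N$.} By Lemma~\ref{lem:stable}, $s$ and $\tau^\phi$ differ in at most $h\Delta$ places. So
\[
n\|L(\phi)-L(s)\|_1\le2h\Delta,\qquad\|N-N(\phi)\|_1\le(2h+1)\Delta .
\]
Choose $a$ with $\coth(a/2)^k\le e^\eta$. Then $\sum_Ne^{-a\|N-N(\phi)\|_1}\le e^{\eta n}$ for every $\phi$. Hence
\[
\EE e^{nF(L(\phi))}\ge e^{-\eta n}\sum_Ne^{nF(L(s))-C_\eta(D+1)}\,\PP(\Delta\le4D+2),
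\]
where the sum is over the possible outcomes $N$. For any function $X$, Jensen's inequality gives $\log\sum_Ne^{X(N)}\ge\sum_uH(\xi_u)+\EE X(N)$. By independence, $\EE F(L(s))=F(\nu)+o(1)$. Using \eqref{eq:delta}, \eqref{eq:Ey}, \eqref{eq:Xi} and $\EE D=o(n)$, we conclude that
\[
\log\EE e^{nF(L(\phi))}\ge nF(\nu)-n\cE-3\eta n-o(n).
\]
Since $\eta$ is arbitrary, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:map}]
The branching process of $P$ gives a plan of cost zero. So nearly optimal plans have cost at most $2\|F\|_\infty+1$, and Proposition~\ref{prop:lower} gives the lower bound. For the upper bound, cover $\cP(S)$ by finitely many convex sets, on each of which $F$ varies by at most $\delta$. A set that contains $L(\phi)$ with probability less than $e^{-(2\|F\|_\infty+1)n}$ contributes negligibly. Apply Proposition~\ref{prop:upper} to each of the others, and let $\delta\to0$.
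\end{proof}

\section{Proofs of Theorems~\ref{thm:graphon}--\ref{thm:determined}}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
It suffices to show that the error tends to zero along every sequence of networks with $\theta\to0$. Along such a sequence $n\to\infty$, because $\theta\ge1/n$. By uniform approximation we may assume that $f$ is Lipschitz, and we extend it to a bounded Lipschitz function on $\mathbb R^m$. Now combine Proposition~\ref{prop:transfer}, Theorem~\ref{thm:map}, Lemma~\ref{lem:reduce} and Lemma~\ref{lem:patterns}(1).
\end{proof}

\begin{lem}\label{lem:laplace}
Let $G_n$ be networks with $\theta(G_n)\to0$, and let $p$ be a kernel. Suppose that for all $h,M$ and all Lipschitz $F:\cP(S)\to\mathbb R$,
\begin{equation}\label{eq:limit}
\frac1n\log\EE e^{nF(L(\phi))}\longrightarrow\sup_\nu\{F(\nu)-K_p(\nu)\}.
\end{equation}
Then $U(\T_n)$ satisfies the large deviation principle with rate function $I_p$.
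\end{lem}
\begin{proof}
The frequencies of all patterns embed $\cP(\bT)$ homeomorphically into the compact space $\mathcal X=[0,1]^{\bN}$. Extend $I_p$ to $\mathcal X$ by $+\infty$. Its level sets are compact by Proposition~\ref{prop:rate}. By Proposition~\ref{prop:transfer} and Lemmas~\ref{lem:patterns} and~\ref{lem:reduce},
\[
\tfrac1n\log\EE e^{nF(U(\T_n))}\longrightarrow\sup\{F-I_p\}
\]
for every Lipschitz function $F$ of finitely many coordinates. These functions are dense in $C(\mathcal X)$, so the limit holds for all continuous $F$. This is the Laplace principle, which implies the large deviation principle in $\mathcal X$ \cite[Theorem 1.2.3]{DE}. Since $I_p=\infty$ outside $\cP(\bT)$, the principle also holds in that subspace \cite[Lemma 4.1.5]{DZ}.
\end{proof}

\subsection{Convergent sequences}
\begin{prop}\label{prop:kernel}
Let $G_n$ be networks with $\theta(G_n)\to0$ whose step kernels $p_n=nP_n$ converge in the cut-norm to a kernel $p$ on $[0,1]$. Then $U(\T_n)$ satisfies the large deviation principle with rate function $I_p$.
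\end{prop}
\begin{proof}
We verify \eqref{eq:limit}. The finite kernel is a quotient of the step kernel $p_n$, so $K_{P_n}=K_{p_n}$. The upper bound then follows from Theorem~\ref{thm:map} and Lemmas~\ref{lem:reduce} and~\ref{lem:compact}.

For the lower bound, fix a plan $(\xi,q)$ for $p$ of finite cost, and write $q=\varphi p$. Let $\varphi_j(\cdot,\cdot,\sigma)$ be the conditional expectation of $\varphi(\cdot,\cdot,\sigma)$ on the dyadic squares of level $j$, with respect to $p(x,y)\dd x\dd y$. Set it to zero on null squares. Then $\varphi_jp\to q$ in $L^1$, and $\iint p\,\varphi_j\log\varphi_j\le\iint q\log(q/p)$. For fixed $j$, convergence in the cut-norm implies that both marginals of $\varphi_jp_n$ converge in $L^1$ to those of $\varphi_jp$, and that $\iint p_n\varphi_j\log\varphi_j\to\iint p\,\varphi_j\log\varphi_j$. Let $j=j(n)$ tend to infinity slowly enough, and put
\[
q_n(v,u,\sigma)=n\iint_{\Omega_v\times\Omega_u}\varphi_j(x,y,\sigma)\,p_n(x,y)\dd x\dd y .
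\]
By Jensen's inequality, $\frac1n\sum q_n\log(q_n/P_n)\le\sum_\sigma\iint q\log(q/p)+o(1)$. The two marginals of $q_n$, viewed as step functions, converge in $L^1$ to $\pi$ and $m$.

The function $y\mapsto(\pi_y,m_y,H(\xi_y\,\|\,\Poi(m_y)))$ is integrable. Sampling it at one uniform point $y_u$ of each interval $\Omega_u$ gives a step function whose expected $L^1$-distance from it tends to zero. Fix points $y_u$ for which this distance tends to zero. Then $((\xi_{y_u})_u,q_n)$ is an approximate plan. Its cost is at most $\cE(\xi,q)+o(1)$, and its type distribution tends to that of $(\xi,q)$. Apply Proposition~\ref{prop:lower}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graphon}]
Label the vertices so that the adjacency functions $W_n$ satisfy $\|W_n-W\|_\square\to0$. Their degree functions $d_n$ then converge to $d=\deg_W$ in $L^1$. For $\delta>0$, let $A_n=\{x:d(x)\ge\delta,\ d_n(x)\ge\delta\}$, so that $\mu(A_n^c)\le\mu(d<2\delta)+o(1)$. On the rows in $A_n$, write $p_n-p_W=(W_n-W)/d+W_n(1/d_n-1/d)$. Every row of a kernel has mass one, so
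\[
\|p_n-p_W\|_\square\le\frac{\|W_n-W\|_\square+\|d_n-d\|_1}{\delta}+2\mu(A_n^c),\qquad\theta(G_n)\le\frac1{\delta n}+\mu(A_n^c).
\]
Since $W$ is nondegenerate, both left-hand sides tend to zero. Apply Propositions~\ref{prop:kernel} and~\ref{prop:rate}.
\end{proof}

\subsection{Regular graphs}
\begin{proof}[Proof of Theorem~\ref{thm:regular}]
Divide column $u$ of $P$ by $\max\{1,b(u)\}$. This removes mass $D=\sum_u(b(u)-1)^+=o(n)$. Let $r_v$ and $c_u$ be the amounts by which the new row and column sums fall short of one. If $D>0$, add $r_vc_u/D$ to the entry $(v,u)$. The result is a doubly stochastic matrix $P'$ with $\sum|P-P'|\le2D$. In particular, $\theta(P')\to0$.

Couple the random maps of $P$ and $P'$ optimally at each vertex, independently. The number of vertices at which they differ is negligible. By Lemmas~\ref{lem:stable} and~\ref{lem:negligible}, we may therefore replace $P$ by $P'$ in \eqref{eq:limit}. Since $P'$ is doubly stochastic, the map from $V$ to a point is a quotient map. So $K_{P'}=K_1$ by Lemma~\ref{lem:quotient}. Theorem~\ref{thm:map} and Lemma~\ref{lem:laplace} finish the proof.
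\end{proof}

\subsection{The local limit determines the rate function}
\begin{proof}[Proof of Theorem~\ref{thm:determined}]
The law $\kappa_W$ is the unique zero of $I_W$, which gives one implication. For the other, we construct a quotient kernel of $p=p_W$ that depends only on $\kappa_W$. This suffices, by Proposition~\ref{prop:rate}.

Let $\gamma_y\in\cP(\bT)$ be the law of the branching process of $p$ with root mark $y$, with the marks forgotten. Its survival probability $f(y)$ satisfies $f=1-e^{-p^*f}$. Since $\int p^*f=\int f$, we must have $f=0$ almost everywhere. So under $\kappa_W$ there is only one infinite ray from the root. Deleting its first edge leaves the root in a tree of law $\int\gamma_y\dd\mu(y)$. Thus $\kappa_W$ determines this law.

Let $\Omega'$ be the space of finite measures on $\bT$, and put $\ell(y)=\int p(x,y)\gamma_x\dd\mu(x)\in\Omega'$. Then $\gamma_y=\Poi(\ell(y))$. A mixture of Poisson processes determines its mixing measure \cite[Chapter 13]{LaP}. So there is a map $\mathsf m$, independent of $W$, with $\mathsf m(\int\Poi(\lambda)\beta(\mathrm d\lambda))=\beta$ for every finite measure $\beta$ on $\Omega'$. It is measurable, being the inverse of an injective Borel map. It follows that the image $\mu'$ of $\mu$ under $\ell$ equals $\mathsf m(\int\gamma_y\dd\mu)$, and so it is determined by $\kappa_W$.

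Moreover, $\ell(y)=\int\Poi(\ell(x))\,p(x,y)\dd\mu(x)$. Hence the image of $p(x,y)\dd\mu(x)$ under $\ell$ is $\mathsf m(\ell(y))$. This shows that $p^*$ preserves $\ell$-measurability. It also shows that the conditional expectation $p'$ is the density of $\mathsf m(y')(\mathrm dx')\,\mu'(\mathrm dy')$ with respect to $\mu'\otimes\mu'$. So $p'$ is determined by $\kappa_W$.

It remains to check that $p$ preserves $\ell$-measurability, and here we use the symmetry of $W$. With $d=\deg_W$, we have $(p^*)^j1=d\cdot p^j(1/d)$. The Markov operator $p$ preserves the finite measure $d\cdot\mu$, and $1/d$ is integrable for this measure. By the mean ergodic theorem, the Ces\`aro averages of $p^j(1/d)$ converge in $L^1(d\cdot\mu)$ to the conditional expectation $c$ of $1/d$ on the invariant sets. The function $c$ is positive, and $c(x)W(x,y)=c(y)W(x,y)$ almost everywhere. So $g=cd$ is positive. It is $\ell$-measurable, being the $L^1(\mu)$-limit of averages of the functions $(p^*)^j1$. It also satisfies $g(x)p(x,y)=g(y)p(y,x)$. Therefore $pf=p^*(gf)/g$ is $\ell$-measurable whenever $f\ge0$ is.

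For the last assertion, every subsequence of $G_n$ has a further subsequence that converges to a graphon $W$ \cite{Lov}, and $\deg_W\ge\delta$. By Theorem~\ref{thm:graphon}, $\kappa_W$ is the limit of $U(\T_n)$. So the large deviation principle holds along all these subsequences with the same rate function, and hence along the whole sequence.
\end{proof}

\section{Exponential bounds on the number of vertices of degree one and two}\label{sec:degrees}

\begin{proof}[Proof of Theorem~\ref{thm:degrees}]
Under $\loc\alpha$, the degree of the root has the law of $1+\ch$ under $\alpha$. Under $\Phi_p\alpha$, given the root mark $y$, the variable $\ch$ is Poisson with mean $b(y)$. Let $Y_\lambda$ be Poisson with mean $\lambda$, and let $g:\bN\to\mathbb R$ be bounded above and of at most linear growth. The variational inequality for relative entropy, applied given the root mark, yields
\begin{equation}\label{eq:variational}
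\int g(\ch)\dd\alpha-J_G(\alpha)\le\sup_{\lambda\ge0}\log\EE e^{g(Y_\lambda)}
\end{equation}
for every network $G$ and every fringe law $\alpha$.

For (1), put $w=xze^z=1-(1-z)e^z\in(0,1)$ and $g(j)=\one_{\{j=0\}}\log w+(j-1)\log z$. Then
\[
\EE e^{g(Y_\lambda)}=z^{-1}e^{-\lambda}(e^{\lambda z}-1+w).
\]
The derivative in $\lambda$ has the sign of $e^z-e^{\lambda z}$. So the maximum is at $\lambda=1$, and it equals $e^{z-1}$. Every fringe law has $\int\ch\dd\alpha=1$, so $\int g(\ch)\dd\alpha=\alpha(\ch=0)\log w$. By Theorem~\ref{thm:general} and \eqref{eq:variational}, $\EE w^{L_1}\le e^{(z-1)n+o(n)}$. Markov's inequality gives (1).

For (2), put $w=x(e-1)/(1-x)>1$ and $g(j)=\one_{\{j=1\}}\log w$. Now $\EE e^{g(Y_\lambda)}=1+(w-1)\lambda e^{-\lambda}$, which is again largest at $\lambda=1$. So $\EE w^{L_2}\le(1+(w-1)/e)^ne^{o(n)}$. Markov's inequality gives (2).

For sharpness, let $\xi$ be the law on $\bN$ with $\xi(j)$ proportional to $e^{g(j)}/j!$. In both cases $\xi$ has mean one. In the first case $\xi(0)=x$, and in the second $\xi(1)=x$. The Galton--Watson tree with offspring law $\xi$ is an unmarked fringe law $\alpha$, and
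\[
H(\alpha\,\|\,\Poi(\alpha))=H(\xi\,\|\,\Poi(1))=x\log w-\log\EE e^{g(Y_1)} .
\]
This is the exponent in the statement, and it is continuous in $x$. Use this law with a value of $x$ slightly further from $e^{-1}$, and apply the lower bound of Theorem~\ref{thm:regular} to the open set of laws whose proportion of vertices of degree $1$ is less than $x$, or whose proportion of vertices of degree $2$ is greater than $x$, respectively. This gives the matching lower bounds.
\end{proof}

\end{document}
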